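\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathcal X}
\newcommand{\Hs}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\Sol}{\mathcal S}
\newcommand{\w}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Lack of small-time local controllability for the multidimensional Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

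\begin{document}
\maketitle

\begin{abstract}
We study the two-phase Stefan problem without surface tension in dimension $n\ge2$. We show that it is not locally controllable to a classical trajectory in small time if the control misses a neighborhood of one point of the interface. This holds for the nonlinear problem, in any geometry. The interface behaves like a solution of the half-heat equation, and the counterexamples are coherent states, which we estimate uniformly along all nearby controlled trajectories.

For a flat equilibrium in a periodic slab, we also compute the minimal time of local controllability. It equals $\ell b/(2q)$, where $\ell$ is the latent heat, $q$ the heat flux, and $b$ the distance from the interface to the controlled layer.
\end{abstract}

\section{Introduction}
\subsection{Problem of the local controllability}
The \emph{classical two-phase Stefan problem}, with a heat source $f$ acting on an open set $\omega$, reads
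\begin{equation}\label{eq:stefan}
\begin{aligned}
\partial_tu-\kappa_\pm\Delta u&=\mathbf 1_\omega f&&\text{in }\{\pm u>0\},\\
\ell V&=|\nabla u^-|-|\nabla u^+|&&\text{on }\Gamma(t)=\{u(t,\cdot)=0\}.
\end{aligned}
\end{equation}
The unknown $u$ is the temperature, multiplied in each phase by the conductivity. The constants $\kappa_\pm$ and $\ell$ are positive, and $V$ is the normal velocity of $\Gamma(t)$ toward the liquid $\{u>0\}$. The space dimension is $n=d+1\ge2$. Given a solution $u_*$, we ask whether a small perturbation of $u_*(0)$ can be driven exactly to $u_*(T)$.

\begin{definition}
A point of the interface of $u_*$ at time $0$ is \emph{regular} if, in a space-time neighborhood of it, $u_*$ solves \eqref{eq:stefan} with $f=0$, the interface is smooth, and $u_*$ is smooth up to the interface from both sides, with $\nabla u_*^\pm\ne0$.
\end{definition}

For a smooth solution, the last condition is automatic by Hopf's lemma. We put the regular point at the origin, and choose coordinates $(x,y)\in\R^d\times\R$ such that $\partial_yu_*^\pm>0$. Nearby solutions are then described by their isotherms $y=Y(t,x,z)$, where $u(t,x,Y(t,x,z))=z$. This is the hodograph transform \cite{KN}. Outside the control region, \eqref{eq:stefan} becomes
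\begin{equation}\label{eq:hod}
\begin{aligned}
\partial_tY&=\kappa_\pm\big(\Delta_xY-\partial_zJ(Y)\big)&&\text{for }\pm z>0,\\
\ell\,\partial_tY&=-[J(Y)]&&\text{for }z=0,
\end{aligned}
\qquad J(Y)=\frac{1+\nabla_xY\cdot\nabla_xY}{\partial_zY}.
\end{equation}
Here $Y$ is continuous and $[J]=J|_{z=0^+}-J|_{z=0^-}$. We write $Y_*$ for the transform of $u_*$.

We measure $W=Y-Y_*$ in a space in which the problem is well-posed. Let $\Omega=\T^d\times(-L_-,L_+)$, $\Omega_\pm=\Omega\cap\{\pm z>0\}$ and $\Sigma=\T^d\times\{0\}$. Small balls centered at the origin are seen as subsets of $\Omega$. Fix an integer $s>d/2$, and let $p=6$. Let $\Hs^j$ be the space of functions $W$ such that $\partial_x^\gamma W\in H^j(\Omega_\pm)$ for $|\gamma|\le s$. We set
\[
\X_0=\Hs^0\times H^{s+1/2}(\T^d),\qquad
\X_1=\{W\in\Hs^2:\ [W]=0,\ W|_{\partial\Omega}=0\},
\]
and we embed $\X_1$ densely in $\X_0$ by $W\mapsto(W,W|_\Sigma)$. Finally,
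\[
\E(I)=L^p(I;\X_1)\cap W^{1,p}(I;\X_0),\qquad \E_T=\E((0,T)).
\]
The norm of $\E_T$ is bounded by the $C^{s+2}$ norms in the two phases.

\begin{definition}\label{def:control}
The Stefan problem is \emph{locally controllable to $u_*$ in time $T$} if, for every $\delta>0$, every initial state close enough to $u_*(0)$ can be driven to $u_*(T)$ along a solution with $\|Y-Y_*\|_{\E_T}\le\delta$.
\end{definition}

In a general geometry, this bound is understood in local charts along the interface. Our first theorem only uses it in one chart.

\subsection{Statement of the results}
The main result is local. The domain, the boundary conditions and the nature of the controls play no role in it.

\begin{theorem}\label{th:main}
Let $n\ge2$, let the origin be a regular point of $u_*$, and let $B$ be a small enough ball centered at the origin of the $(x,z)$ space. There exist $T_0>0$ and real functions $W_{0,h}\in C_c^\infty(B)$, which tend to $0$ with all their derivatives as $h\to0$, with the following property.

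For every $T\in(0,T_0]$, there exist $\delta,h_0>0$ such that, if $h<h_0$ and if $W\in\E_T$ is real with
\[
\|W\|_{\E_T}\le\delta,\qquad W(0)=W_{0,h}\text{ in }B,\qquad Y_*+W\text{ solves \eqref{eq:hod} in }(0,T)\times B,
\]
then $W(T)$ does not vanish identically on $B\cap\Sigma$.

In particular, if some regular point lies outside $\overline\omega$, the Stefan problem is not locally controllable to $u_*$ in small time.
\end{theorem}

Thus, even the position of the interface cannot be prescribed. The number $\delta$ does not depend on $h$, so the controls may be arbitrarily large compared with the perturbation they have to remove.

The restriction to small times cannot be dropped, as the next result shows. In it, the hodograph transform is applied to $u/q$, so that $Y_*=z$.

\begin{theorem}\label{th:slab}
Let $n\ge2$ and $q>0$. Consider \eqref{eq:stefan} in $\T^d\times(-L_-,L_+)$, with $u=qy$ on the two walls, and the equilibrium $u_*=qy$. Let $0<b<L_+$, assume that
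$\{y>b\}\subset\omega\subset\{|y|>b\}$, and set
\[
T_*=\frac{\ell b}{2q}.
\]
\begin{enumerate}
\item If $T>T_*$, every small enough real $W_0\in\X_1$ is the initial state of a controlled solution with $W(T)=0$ and $\|W\|_{\E_T}\le C\|W_0\|_{\X_1}$.
\item If $T<T_*$, the problem is not locally controllable to $u_*$ in time $T$.
\end{enumerate}
\end{theorem}

Restricting the solution of the first item to $\{y<b\}$ gives a boundary control on a single wall. We do not treat the case $T=T_*$, nor trajectories that go far from $u_*$.

\subsection{Bibliographical comments}
\subsubsection{Control of the Stefan problem}
On a fixed smooth bounded domain, the heat equation is controllable to trajectories in any time and from any open set \cite{LR,FI}. In dimension one, a free boundary only adds a scalar unknown, and many positive results are known. They include motion planning \cite{DPRM}, exact controllability to trajectories \cite{BFS} and controllability by flatness \cite{CLT} for one phase, and a local result for two phases \cite{AFLS}.

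Much less is known in higher dimension. Demarque and Fern\'andez-Cara \cite{DF} control the temperature, but not the interface, for a regularized Stefan law. Barbu \cite{Ba} studies the control of the phase-transition region. The closest work is that of Geshkovski and Maity \cite{GM}. They prove that the two-dimensional one-phase problem \emph{with surface tension} is locally null-controllable in any time and from any open set. They leave the case without surface tension open, and their simulations for the linearized system suggest that it might be controllable too \cite[Section 2.2]{GM}.

To our knowledge, the exact controllability of the classical problem in dimension $n\ge2$ had been neither proved nor disproved. Theorems \ref{th:main} and \ref{th:slab} show that it differs from both the one-dimensional problem and the problem with surface tension. The one-phase problem and the linear question of \cite{GM} have an elementary negative answer, given in Appendix~\ref{app}.

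\subsubsection{Weakly dissipative equations}
Our starting point is Koenig's work on the fractional heat equation \cite{Ko20}. He shows, by shifting an integration path, that a coherent state of frequency $1/h$ is seen from a distance with size $e^{-c/h}$, while a dissipation of order less than one damps it much less. He then finds such a dissipation hidden in the Kolmogorov equation. The order one is treated on the torus in \cite{Ko17}. It also underlies the minimal time of the Grushin equation \cite{BCG}.

These results concern linear equations with an invariant direction. A linear obstruction need not survive a nonlinearity, because the linearization along another small trajectory may be controllable. This is the principle of the return method \cite{Co}. We therefore have to prove the obstruction along every nearby controlled trajectory, and there no formula for the solution is available.

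\subsubsection{Analyticity}
We replace explicit formulas by the parameter trick of Angenent \cite{An}, in the localized form of Escher, Pr\"uss and Simonett \cite{EPS}. Analyticity of Stefan interfaces was obtained by such a method in \cite{PSS}. For Theorem~\ref{th:slab}, we also use exponential Fourier weights as in \cite{FT,DR}. The controls are built by solving a sideways Cauchy problem after a Gevrey cutoff in time, as in \cite{GL,MRR}.

\subsection{Outline of the proof, structure of the article}
Section \ref{sec:informal} explains the mechanism. In Section \ref{sec:tech}, we show that controlled solutions can be evaluated on complex contours, and we deduce upper and lower bounds for coherent states. Theorem \ref{th:main} is proved in Section \ref{sec:main}, and Theorem \ref{th:slab} in Section \ref{sec:slab}.

Function spaces are complex. We denote by $k\in\mathbb Z^d$ the frequency in $x$, and we set $D=-i\nabla_x$ and $\nabla=(\nabla_x,\partial_z)$.

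\section{Informal presentation of the proof}\label{sec:informal}
Take $u_*=qy$. A small ripple $y=\zeta(t,x)$ creates a temperature perturbation equal to $-q\zeta$ on $\{y=0\}$. At a high frequency $k$, this perturbation relaxes in a time of order $|k|^{-2}$ to the harmonic profile $-qe^{-|k||y|}\zeta$. The Stefan condition then gives
\[
\partial_t\zeta+c|D|\zeta\approx0,\qquad c=2q/\ell .
\]
So the coherent state $\zeta(0,x)=e^{(ix_1-|x|^2/2)/h}$ still has size about $e^{-cT/h}$ at time $T$.

Now fix any small control, and let $\eta^F$ be the interface that it produces from the unperturbed initial state. Near the origin, $\eta^F(T)$ is analytic, with a radius that depends neither on $T$ nor on the control. Shifting the path of integration gives $\int\eta^F\zeta\,dx=O(e^{-3\mu/h})$, with $\mu>0$ independent of $T$.

If we add the ripple $\epsilon(\zeta+\bar\zeta)$ to the initial state and keep the same control, the new interface $\eta$ satisfies
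\[
\int\eta(T)\zeta(T)\,dx\approx\epsilon\|\zeta(T)\|_{L^2}^2+O(e^{-3\mu/h})+O(\epsilon^2).
\]
For $\epsilon=e^{-\mu/h}$ and small $T$, the first term dominates, so $\eta(T)\ne0$. For the remainder to be $O(\epsilon^2)$, the function $\zeta$ must solve the equation linearized around the \emph{controlled} trajectory.

\section{Some technical preparation}\label{sec:tech}
\subsection{The linearized equation}
Let $I=(t_0,t_0')$ be a bounded interval and $\X_{\rm tr}=(\X_0,\X_1)_{1-1/p,p}$, so that $\E(I)\subset C(\bar I;\X_{\rm tr})$. We use the following classical result, which holds for any densely embedded pair of Hilbert spaces $\X_1\subset\X_0$.

\begin{theorem}[de Simon \cite{dS}, Pr\"uss and Schnaubelt \cite{PS}]\label{th:maxreg}
Let $A\colon\bar I\to\mathcal L(\X_1,\X_0)$ be Lipschitz. Assume that $\lambda-A(t)$ is invertible for $\Re\lambda\ge0$, with
\begin{equation}\label{eq:res}
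|\lambda|\|W\|_{\X_0}+\|W\|_{\X_1}\le C\|(\lambda-A(t))W\|_{\X_0}.
\end{equation}
Then $W\mapsto(\partial_tW-AW,W(t_0))$ is an isomorphism from $\E(I)$ onto $L^p(I;\X_0)\times\X_{\rm tr}$. For given spaces, the norm of its inverse is bounded in terms of $C$, $I$ and the Lipschitz norm of $A$.
\end{theorem}

Since $H^s(\T^d)$ is an algebra, so is
\[
\M=L^\infty\big(I\times(-L_-,L_+);H^s(\T^d)\big)\cap L^p(I;\Hs^1).
\]
We have $\sup_z\|\nabla W(\cdot,z)\|_{H^s}\le C\|W\|_{\X_0}^{1/4}\|W\|_{\X_1}^{3/4}$ and $1-1/p>3/4$. Therefore
\begin{equation}\label{eq:emb}
\|\nabla W\|_{\M}\le C\|W\|_{\E(I)}.
\end{equation}

Let $Y_*$ be real, continuous, and smooth on $\bar I\times\overline{\Omega_\pm}$, with $\partial_zY_*>0$ on these sets. We write \eqref{eq:hod} as $\mathcal P(Y)=0$, where
\[
\mathcal P(Y)=\partial_tY-\mathcal F(Y),\qquad
\mathcal F(Y)=\big(\kappa_\pm(\Delta_xY-\partial_zJ(Y)),\,-\ell^{-1}[J(Y)]\big).
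\]
By \eqref{eq:emb}, $J(Y_*+W)$ is a convergent power series in $\M$ for small $W$. Hence $W\mapsto\mathcal P(Y_*+W)$ is holomorphic from a neighborhood of $0$ in $\E(I)$ to $L^p(I;\X_0)$. Let $A(t)=\mathcal F'(Y_*(t))$, and let $A^{\rm b}(t)$ be its first component. We also set
\[
\|V\|_{\rm b}=\|V\|_{L^p\Hs^2}+\|\partial_tV\|_{L^p\Hs^0}.
\]

\begin{proposition}\label{prop:lin}
Theorem \ref{th:maxreg} applies to $A$. Moreover, if $V$ vanishes on $\partial\Omega_\pm$, then
\begin{equation}\label{eq:dir}
\|V\|_{\rm b}\le C\big(\|(\partial_t-A^{\rm b})V\|_{L^p\Hs^0}+\|V(t_0)\|_{\Hs^2}\big)
\end{equation}
on every interval $(t_0,T)\subset I$, with $C$ independent of $T$.
\end{proposition}

\begin{proof}
Equip $H=L^2(\Omega)\times L^2(\Sigma)$ with the weights $\kappa_\pm^{-1}$ and $\ell$. The equation $(\lambda-A)W=F=(f_1,f_2)$ has the weak form $\lambda(W,V)_H+\mathfrak a(W,V)=(F,V)_H$ for $V\in H^1_0(\Omega)$, where
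\[
\mathfrak a(W,V)=\int_\Omega\nabla_xW\cdot\nabla_x\bar V+
\Big(\frac{1+|\nabla_xY_*|^2}{(\partial_zY_*)^2}\partial_zW-\frac{2\nabla_xY_*\cdot\nabla_xW}{\partial_zY_*}\Big)\partial_z\bar V.
\]
This form is bounded and coercive, since
\[
\Re\mathfrak a(W,W)=\int_\Omega\Big|\nabla_xW-\frac{\partial_zW}{\partial_zY_*}\nabla_xY_*\Big|^2+\Big|\frac{\partial_zW}{\partial_zY_*}\Big|^2 .
\]
So, for $\Re\lambda\ge0$, there is a unique solution, and $|\lambda|\|W\|_H+\|W\|_{H^1}\le C\|F\|_H$. Difference quotients in $x$ and the trace theorem give
\[
\|\nabla_xW\|_{H^1}\le C(\|f_1\|_{L^2}+\|f_2\|_{H^{1/2}}).
\]
The equation in $\Omega_\pm$ then bounds $\partial_z^2W$ in $L^2(\Omega_\pm)$, and the equation on $\Sigma$ bounds $\lambda W|_\Sigma$ in $H^{1/2}$. This is \eqref{eq:res} with $0$ in place of $s$.

The general case follows by induction on $s$. Indeed, $\partial_{x_j}W$ solves the same equation with right-hand side $\partial_{x_j}F+[\partial_{x_j},A]W$, and the commutator is bounded from $\X_1$ to $\X_0$ at each order.

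The same argument in $H^1_0(\Omega_\pm)$ applies to the Dirichlet problem and gives \eqref{eq:dir} on $I$. On a shorter interval, we extend the source by zero.
\end{proof}

\subsection{Complex deformations}
Let $a(t,x,z)$ be smooth with values in $\R^d$. For small real $\alpha$, the map
\[
\Psi_\alpha(t,x,z)=(t,x+\alpha a(t,x,z),z)
\]
is a diffeomorphism. It preserves $t$ and $z$, so composition with it is uniformly bounded on our spaces. Let $F_*=\mathcal P(Y_*)$.

\begin{lemma}\label{lem:def}
There is a bounded holomorphic map $(\alpha,F,Y_0)\mapsto\Sol_\alpha(F,Y_0)\in Y_*+\E(I)$, defined near $(0,F_*,Y_*(t_0))$ in $\mathbb C\times L^p(I;\X_0)\times(Y_*(t_0)+\X_{\rm tr})$, with the following properties. First, $\Sol_0(F,Y_0)$ is the only solution near $Y_*$ of $\mathcal P(Y)=F$, $Y(t_0)=Y_0$. Second, in a smaller neighborhood and for real $\alpha$,
\begin{equation}\label{eq:cov}
\Sol_0(F,Y_0)\circ\Psi_\alpha=\Sol_\alpha(F\circ\Psi_\alpha,Y_0\circ\Psi_\alpha).
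\end{equation}
\end{lemma}

\begin{proof}
For $\partial\in\{\partial_t,\partial_{x_j},\partial_z\}$, the chain rule gives
\[
(\partial Y)\circ\Psi_\alpha=\partial^{(\alpha)}(Y\circ\Psi_\alpha),\qquad
\partial^{(\alpha)}=\partial-\alpha(\partial a)\cdot(\mathrm{Id}+\alpha\,\partial_xa)^{-\mathsf T}\nabla_x .
\]
Let $\mathcal P_\alpha$ be obtained from $\mathcal P$ by replacing each $\partial$ by $\partial^{(\alpha)}$. This makes sense for small complex $\alpha$, and $\mathcal P_\alpha(Y)$ is jointly holomorphic in $(\alpha,Y)$. By Proposition \ref{prop:lin}, the holomorphic implicit function theorem solves $\mathcal P_\alpha(Y)=F$, $Y(t_0)=Y_0$. This defines $\Sol_\alpha$. For real $\alpha$ we have $\mathcal P_\alpha(Y\circ\Psi_\alpha)=\mathcal P(Y)\circ\Psi_\alpha$, and \eqref{eq:cov} follows from local uniqueness.
\end{proof}

\subsection{The framework: coherent states along a controlled trajectory}
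We return to the setting of Theorem \ref{th:main}. We denote by $B_r$ the ball of radius $r$ centered at the origin of the $(x,z)$ space.

\begin{hypothesis}\label{hyp}
We fix the following objects.
\begin{enumerate}
\item The ball is $B=B_{5r}$, and $Y_*$ solves \eqref{eq:hod} near $[-t_*,t_*]\times\bar B$, with $0<t_*\le1$. We extend $Y_*$ to $\Omega$ by extending $Y_*|_\Sigma$ and the positive functions $\partial_zY_*|_{\pm z\ge0}$ smoothly, and integrating in $z$. Then $F_*$ vanishes in $B$.
\item The cutoff $\chi_1\in C_c^\infty(B_r;[0,1])$ equals $1$ on $B_{r/2}$, and $\chi_2\in C_c^\infty(B_{3r};[0,1])$ equals $1$ on $B_{2r}$. We use the fields $a_0=\chi_1e_1$ and $a_j=\chi_2e_j$, $1\le j\le d$.
\item The real cutoff $\theta(x)$ equals $1$ for $|x|\le3r$ and is supported in $\{|x|<7r/2\}$. The real function $\vartheta\in C_c^\infty(-1,1)$ satisfies $\vartheta(0)=1$. We set
\[
\Phi_h(x,z)=\vartheta(z/h)\theta(x)e^{\varphi(x)/h},\qquad\varphi(x)=ix_1-x\cdot x/2 .
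\]
\item A source $F\in L^p(0,t_*;\X_0)$ is \emph{$\delta_1$-admissible} if it is real, vanishes in $(0,t_*)\times B_{4r}$, and satisfies $\|F-F_*\|\le\delta_1$.
\end{enumerate}
\end{hypothesis}

On $I=(0,t_*)$, for an admissible $F$ and small $\delta_1$, we define
\[
Y^F=\Sol_0(F,Y_*(0)),\qquad Z=\partial_{Y_0}\Sol_0(F,Y_*(0))\,\Phi_h .
\]
Thus $\partial_tZ=\mathcal F'(Y^F)Z$ and $Z(0)=\Phi_h$. The traces of $Y_*$, $Y^F$ and $Z$ on $\Sigma$ are denoted by $\eta_*$, $\eta^F$ and $\zeta$.

\subsection{Upper bounds for the evolution of coherent states}
\begin{proposition}\label{prop:upper}
There exist $\delta_1,\mu,\nu,C>0$ such that, for small $h$, every $\delta_1$-admissible $F$ and every $t\in[0,t_*]$,
\begin{equation}\label{eq:pair}
\Big|\int_{\T^d}\zeta\eta^F\,dx\Big|+\Big|\int_{\T^d}\zeta\eta_*\,dx\Big|+\Big|\int_{\T^d}\zeta^2\,dx\Big|\le Ce^{-3\mu/h}.
\end{equation}
Moreover, if $\Pi$ is the projection on the frequencies $\mu/h\le|k|\le\nu/h$, then
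\begin{equation}\label{eq:freq}
\|Z-\Pi Z\|_{\E(I)}\le e^{-\mu/h}.
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: holomorphic extensions.}
Let $a$ be one of $a_0,\dots,a_d$. We first apply Lemma \ref{lem:def} on $(-t_*,0)$ with the field $(1+t/t_*)a$. This deformation changes neither $F_*$ nor $Y_*(-t_*)$. Evaluating \eqref{eq:cov} at $t=0$ shows that $\alpha\mapsto Y_*(0)\circ\Psi_\alpha$ extends holomorphically near $\alpha=0$, with values in $Y_*(0)+\X_{\rm tr}$.

Since $\theta=1$ on the support of $a$, the function
\[
\Phi_{h,\alpha}=\vartheta(z/h)\theta(x)e^{\varphi(x+\alpha a)/h}
\]
is an entire extension of $\Phi_h\circ\Psi_\alpha$. We now apply Lemma \ref{lem:def} on $I$ with the field $a$, and note that $F\circ\Psi_\alpha=F$. By \eqref{eq:cov} and its derivative in $Y_0$, the functions $Y^F\circ\Psi_\alpha$ and $Z\circ\Psi_\alpha$ have holomorphic extensions $Y^F_\alpha$ and $Z_\alpha$ to a neighborhood of a disc $|\alpha|\le\rho$, with
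\[
\|Y^F_\alpha-Y_*\|_{\E(I)}\le C,\qquad\|Z_\alpha\|_{\E(I)}\le C\|\Phi_{h,\alpha}\|_{\X_1}\le e^{C/h}.
\]
Here $\rho\in(0,1]$ and $C$ depend neither on $F$ nor on $h$.

For $a=a_0$ and $|z|\le h\le r/4$, we have
\[
\Re\varphi(x+i\rho\chi_1e_1)\le-\tfrac12(\rho\chi_1+|x|^2)\le-4\mu,\qquad\text{where }4\mu=\min(\rho/2,r^2/32).
\]
So, for this field and small $h$,
\begin{equation}\label{eq:small}
\|Z_{i\rho}\|_{\E(I)}\le e^{-3\mu/h}.
\end{equation}

\step{Step 2: change of integration path.}
Keep $a=a_0$, and let $J_\alpha=1+\alpha\partial_{x_1}\chi_1$. For real $\alpha$, a change of variables gives
\[
\int_{\T^d}\zeta\eta^F\,dx=\int_\Sigma Z_\alpha Y^F_\alpha J_\alpha\,dx .
\]
The right-hand side is holomorphic in $\alpha$, so the identity holds at $\alpha=i\rho$. With \eqref{eq:small}, this bounds the first term of \eqref{eq:pair}. The other two are treated in the same way, since $Y_*=Y^{F_*}$.

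\step{Step 3: low frequencies.}
Let $\pi_k$ be the projection on the frequency $k$. As in Step 2,
\[
\pi_kZ=\pi_k\big(e^{-i\alpha k_1\chi_1}J_\alpha Z_\alpha\big)\qquad\text{for }|\alpha|\le\rho.
\]
Multiplication by a function $g(x,z)$ has norm at most $C\|g\|_{C^{s+2}}$ on $\E(I)$. Taking $\alpha=i\rho$, we get $\|\pi_kZ\|\le C(1+|k|)^{s+2}e^{|k|-3\mu/h}$. The sum over $|k|<\mu/h$ is $O(h^{-s-2-d}e^{-2\mu/h})$.

\step{Step 4: high frequencies.}
Let $N=\lceil1/h\rceil$. There exists $\theta_N\in C_c^\infty(B_{2r})$, equal to $1$ on $B_r$, with $|\partial^\gamma\theta_N|\le(CN)^{|\gamma|}$ for $|\gamma|\le N+s+2$ \cite[Theorem 1.4.2]{Ho}. For $a=a_0$, we have $(1-\theta_N)Z=(1-\theta_N)Z_\alpha$ for real $\alpha$, hence also for $\alpha=i\rho$. Therefore
\[
\|(1-\theta_N)Z\|_{\E(I)}\le CN^{s+2}e^{-3\mu/h}.
\]
For $a=a_j$ with $j\ge1$, the deformation is a translation in $B_{2r}$. So $\partial_{x_j}^lZ=\partial_\alpha^lZ_\alpha|_{\alpha=0}$ there, and Cauchy's inequality bounds the norm of the right-hand side by $l!\rho^{-l}e^{C/h}$. Leibniz' rule gives
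\[
\|\partial_{x_j}^N(\theta_NZ)\|_{\E(I)}\le(C_1N)^N .
\]
If $|k|>\nu/h$, some $|k_j|$ exceeds $\nu/(h\sqrt d)$. The part of $\theta_NZ$ with these frequencies thus has norm at most $d(2C_1\sqrt d/\nu)^N$. This is at most $de^{-2/h}$ if $\nu$ is large enough. Together with Step 3, this proves \eqref{eq:freq}.
\end{proof}

\subsection{Lower bound for the evolution of coherent states}
\begin{proposition}\label{prop:lower}
There exists $T_0\in(0,t_*]$ with the following property. For every $T\in(0,T_0]$, if $\delta_1$ and $h$ are small enough, then for every $\delta_1$-admissible $F$,
\[
\|\zeta(T)\|_{L^2(\T^d)}\ge e^{-\mu/4h}.
\]
\end{proposition}

\begin{proof}
All the norms are taken on $(0,T)$. The constants $C$ and $C_0$ may depend on $\mu$ and $\nu$, but not on $T$, $h$, $F$ or the number $K\ge1$ chosen below.

\step{Step 1: conjugation.}
Let $\tau=K/h$, $\tilde Z=e^{\tau t}\Pi Z$ and $\tilde\zeta=\tilde Z|_\Sigma$. Then $\partial_t\tilde Z=\tau\tilde Z+A\tilde Z+R$, where
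\[
R=(\mathcal F'(Y^F)-A)\tilde Z-e^{\tau t}\big(\partial_t-\mathcal F'(Y^F)\big)(Z-\Pi Z).
\]
Since $\|Y^F-Y_*\|_{\E(I)}\le C\delta_1$, the estimate \eqref{eq:freq} gives
\[
\|R\|_{L^p\X_0}\le C_T\delta_1\|\tilde Z\|_{\E_T}+Ce^{\tau T-\mu/h}.
\]

\step{Step 2: the interface controls the temperature.}
Let $S=\|\tilde\zeta\|_{L^pH^{s+1/2}}$. If $v(x)$ has its frequencies in the range of $\Pi$, then
\[
\|\vartheta(z/h)v\|_{\Hs^2}\le Ch^{-1}\|v\|_{H^{s+1/2}},\qquad\|\vartheta(z/h)v\|_{\Hs^0}\le Ch\|v\|_{H^{s+1/2}}.
\]
We also have $\|\tau\tilde Z\|_{\Hs^0}\le CKh\|\tilde Z\|_{\Hs^2}$. The function $V=\tilde Z-\vartheta(z/h)\tilde\zeta$ vanishes on $\partial\Omega_\pm$ and at $t=0$. Applying \eqref{eq:dir} to it, we obtain
\[
\|\tilde Z\|_{\rm b}\le C\big(S/h+Kh\|\tilde Z\|_{\E_T}+\|R\|_{L^p\X_0}\big).
\]
Let $g=\partial_t\tilde\zeta-\tau\tilde\zeta$ and $G=\|g\|_{L^pH^{s+1/2}}$. The equation on $\Sigma$ gives $G\le C\|\tilde Z\|_{\rm b}+\|R\|_{L^p\X_0}$. Moreover, $\|\tilde Z\|_{\E_T}\le C(\|\tilde Z\|_{\rm b}+G+\tau S)$. Hence
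\[
\|\tilde Z\|_{\rm b}+G\le C_0S/h+(CKh+C_T\delta_1)\big(\|\tilde Z\|_{\rm b}+G+\tau S\big)+Ce^{\tau T-\mu/h},
\]
where we may assume that $C_0\ge1$. We choose
\[
K=8C_0,\qquad T_0=\min(t_*,\mu/8K).
\]
Then we take $\delta_1$ and $h$ so small that $CKh+C_T\delta_1\le1/8$. For $T\le T_0$, we get
\begin{equation}\label{eq:G}
G\le\tau S/2+Ce^{-\mu/2h}.
\end{equation}

\step{Step 3: backward integration.}
We have
\[
\tilde\zeta(t)=e^{-\tau(T-t)}\tilde\zeta(T)-\int_t^Te^{-\tau(t'-t)}g(t')\,dt'.
\]
Young's inequality gives $\tau S\le\tau\|\tilde\zeta(T)\|_{H^{s+1/2}}+G$. With \eqref{eq:G}, this yields $G\le\tau\|\tilde\zeta(T)\|_{H^{s+1/2}}+Ce^{-\mu/2h}$. The same formula at $t=0$ now gives
\[
\|\tilde\zeta(0)\|_{L^2}\le2\tau\|\tilde\zeta(T)\|_{H^{s+1/2}}+Ce^{-\mu/2h}
\le CKh^{-s-3/2}e^{\mu/8h}\|\zeta(T)\|_{L^2}+Ce^{-\mu/2h}.
\]
By \eqref{eq:freq} and the definition of $\Phi_h$, the left-hand side is at least $h^{d/4}/C$. The proposition follows.
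\end{proof}

\section{Non-controllability of the Stefan problem in small time}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{th:main}]
\step{Construction of the initial states.}
Let $\mu$ and $T_0$ be given by Propositions \ref{prop:upper} and \ref{prop:lower}. We set
\[
W_{0,h}=\epsilon(\Phi_h+\overline{\Phi_h}),\qquad\epsilon=e^{-\mu/h}.
\]
For small $h$, these functions are supported in $B_{4r}$. They tend to $0$ with all their derivatives.

\step{Reduction to an admissible source.}
Let $T\le T_0$ and let $W$ be as in the statement. Choose a real $\chi\in C_c^\infty(B)$ equal to $1$ on $B_{4r}$, and set $Y=Y_*+\chi W$. Then $Y(0)=Y_*(0)+W_{0,h}$. Define $F=\mathcal P(Y)$ on $(0,T)$ and $F=F_*$ on $(T,t_*)$. This source is $C_T\delta$-admissible. If $\delta$ and $h$ are small, both propositions apply, and local uniqueness on $(0,T)$ gives
\[
Y=\Sol_0(F,Y_*(0)+W_{0,h})\quad\text{on }(0,T).
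\]

\step{Conclusion.}
The map $\Sol_0$ is bounded and holomorphic, and it commutes with complex conjugation. Since $\|\Phi_h\|_{\X_1}\le Ch^{-s-2}$, Taylor's formula gives, uniformly in $F$,
\[
\|Y-Y^F-\epsilon(Z+\bar Z)\|_{\E_T}\le C\epsilon^2h^{-2s-4}.
\]
Let $\eta=Y|_\Sigma$. We multiply by $\zeta(T)$, whose $L^2$ norm is $O(h^{-s-2})$, and use \eqref{eq:pair}:
\[
\int_{\T^d}\big(\eta(T)-\eta_*(T)\big)\zeta(T)\,dx
=\epsilon\|\zeta(T)\|_{L^2}^2+O(e^{-3\mu/h})+O(h^{-3s-6}e^{-2\mu/h}).
\]
By Proposition \ref{prop:lower}, the first term is at least $e^{-3\mu/2h}$. So $\eta(T)\ne\eta_*(T)$ as soon as $h$ is below a threshold that does not depend on $W$. Since $\eta-\eta_*=(\chi W)|_\Sigma$, this proves the first assertion.

If the regular point is outside $\overline\omega$, we take $B$, $t_*$ and $\delta$ so small that the image of $B$ by $(x,z)\mapsto(x,Y_*+W)$ never meets $\omega$. Every controlled solution that is $\delta$-close to $u_*$ then solves \eqref{eq:hod} in $(0,T)\times B$, and the second assertion follows.
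\end{proof}

\section{The minimal time in a slab}\label{sec:slab}
\subsection{Weighted estimates}
Dividing $u$, $f$ and $\ell$ by $q$, we may assume that $q=1$. We set $c=2/\ell$, so that $T_*=b/c$. With $Y=z+W$, the controlled equation is
\begin{equation}\label{eq:slab}
\partial_tW=A_0W+\mathcal N(W)+(f_\omega,0),
\end{equation}
where $f_\omega=-(1+\partial_zW)(\mathbf 1_\omega f)(t,x,z+W)$ and
\[
A_0W=\big(\kappa_\pm\Delta W,\tfrac c2[\partial_zW]\big),\quad
\mathcal N(W)=\big(\kappa_\pm\partial_zQ(W),\tfrac c2[Q(W)]\big),\quad
Q(W)=-\frac{\nabla W\cdot\nabla W}{1+\partial_zW}.
\]
In this section, $\zeta=W|_\Sigma$.

Fix $T>0$, $\eps\in(0,c)$ and $\rho_0\ge0$. Fix also a smooth function $\psi(z)$ with values in $[0,1]$, equal to $1$ near $0$, such that
\begin{equation}\label{eq:beta}
\beta:=(c+5\eps)T\sup|\psi'|<1 .
\end{equation}
Let $E\zeta=\psi_0(z)e^{-|z||D|}\zeta$, where $\psi_0\in C_c^\infty(-L_-,L_+)$ equals $1$ near $0$ and is supported in $\{\psi=1\}$.

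We call \emph{exponent} a function $\Theta(t,\xi)$ on $[0,T]\times\R_+$, Lipschitz in $t$, such that:
\begin{enumerate}
\item $0\le\Theta\le(c+5\eps)T\xi$, and $\Theta$ is nondecreasing and subadditive in $\xi$;
\item for each $\xi$, there is $t_\xi\in[0,T]$ such that $0\le\partial_t\Theta\le(c-\eps)\xi$ on $(0,t_\xi)$ and $\partial_t\Theta=(c+\eps)\xi$ on $(t_\xi,T)$;
\item $\Theta(0,\xi)\le\rho_0\xi$ whenever $t_\xi>0$.
\end{enumerate}
The associated weight is $\w=e^{\psi(z)\Theta(t,|D|)}$. We say that $\Theta$ is \emph{compatible} with $W$ if $\zeta(T)=0$, or if $t_\xi=T$ for all $\xi$. Finally, we set
\[
m_\Theta(W)=\|\w(0)(W(0)-E\zeta(0))\|_{\Hs^2}+\|e^{\rho_0|D|}\zeta(0)\|_{H^{s+3/2}}.
\]

\begin{lemma}\label{lem:weight}
There exist $C,\delta_2>0$, independent of the exponent $\Theta$, such that for $W\in\E_T$,
\begin{align}
\|\w W\|_{\E_T}&\le C\big(\|\w(\partial_t-A_0)W\|_{L^p\X_0}+\|W\|_{\E_T}+m_\Theta(W)\big)&&\text{if $\Theta$ is compatible},\label{eq:wlin}\\
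\|\w\mathcal N(W)\|_{L^p\X_0}&\le C\|\w W\|_{\E_T}^2&&\text{if }\|\w W\|_{\E_T}\le\delta_2.\label{eq:wnl}
\end{align}
\end{lemma}

\begin{proof}
\step{Step 1: estimate in the two phases.}
All the operators in \eqref{eq:wlin} are diagonal in $k$. For any fixed $k_0$, the frequencies $|k|<k_0$ contribute at most $C\|W\|_{\E_T}$. So we may assume that $W$ has finitely many frequencies, all with $|k|\ge k_0$. Let
\[
F=(f_1,f_2)=\w(\partial_t-A_0)W,\qquad\tilde\zeta=e^\Theta\zeta,\qquad V=\w W-E\tilde\zeta,
\]
and $S=\|\tilde\zeta\|_{L^pH^{s+3/2}}+\|\partial_t\tilde\zeta\|_{L^pH^{s+1/2}}$. The function $V$ vanishes on $\partial\Omega_\pm$ and solves
\[
\partial_tV-\kappa_\pm\big((\partial_z-\psi'\Theta)^2-|D|^2\big)V
=f_1+\psi(\partial_t\Theta)V-E(\partial_t-\partial_t\Theta)\tilde\zeta+\kappa_\pm\Delta E\tilde\zeta .
\]
At the frequency $k$, the quadratic form of $|D|^2-(\partial_z-\psi'\Theta)^2$ has real part
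\[
\int|\partial_zV|^2+(|k|^2-\psi'^2\Theta^2)|V|^2\ge\int|\partial_zV|^2+(1-\beta^2)|k|^2|V|^2 .
\]
Also, $\Theta(t,|k|)/|k|$ is uniformly bounded and Lipschitz in $t$. As in Proposition \ref{prop:lin}, Theorem \ref{th:maxreg} applies to this Dirichlet problem, uniformly in $\Theta$.

The term $\psi(\partial_t\Theta)V$ has norm at most $Ck_0^{-1}\|V\|_{\rm b}$ in $L^p\Hs^0$. The last two terms have norm at most $Ck_0^{-1}S$, because $E$ maps $H^{s-1/2}$ to $\Hs^0$ and $\Delta E$ is smoothing in each phase. For large $k_0$, we get
\[
\|V\|_{\rm b}\le C\big(\|F\|_{L^p\X_0}+m_\Theta(W)+k_0^{-1}S\big).
\]

\step{Step 2: estimate on the interface.}
Since $[\partial_zE\tilde\zeta]=-2|D|\tilde\zeta$, we have
\[
\partial_t\tilde\zeta+(c|D|-\partial_t\Theta)\tilde\zeta=g:=f_2+\tfrac c2[\partial_zV].
\]
For each $k$, we integrate forward on $(0,t_{|k|})$, and backward from $\tilde\zeta_k(T)=0$ on $(t_{|k|},T)$. This gives
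\[
|\tilde\zeta_k(t)|\le\int_0^Te^{-\eps|k||t-t'|}|g_k(t')|\,dt'+e^{(\rho_0-\eps t)|k|}|\zeta_k(0)|.
\]
We apply Theorem \ref{th:maxreg} to $-\eps|D|$, in both directions of time, with the source whose Fourier coefficients are $|g_k|$. We obtain $S\le C(\|g\|_{L^pH^{s+1/2}}+m_\Theta(W))$. With Step 1 and $k_0$ large, this proves \eqref{eq:wlin}.

\step{Step 3: the nonlinear term.}
The symbol of $\w$ satisfies $\w_{k+l}\le\w_k\w_l$ and $|\partial_z^j\w_k|\le C|k|^j\w_k$ for $j\le2$. The first inequality gives $\|\w(v_1v_2)\|_{H^s}\le C\|\w v_1\|_{H^s}\|\w v_2\|_{H^s}$ for each $(t,z)$. With the second one and \eqref{eq:emb}, we get
\[
\|\w(v_1v_2)\|_\M\le C\|\w v_1\|_\M\|\w v_2\|_\M,\qquad\|\w\nabla W\|_\M\le C\|\w W\|_{\E_T}.
\]
Summing the power series of $Q$ proves \eqref{eq:wnl}.
\end{proof}

\begin{corollary}\label{cor:boot}
Let $W$ solve \eqref{eq:slab}, with $f_\omega=0$ on the support of $\psi$. Let $(\Theta_M)_{M\in\mathbb N}$ be compatible exponents, with weights $\w_M$, such that $0\le\Theta_{M+1}-\Theta_M\le1$ and $m_{\Theta_M}(W)\le m$. If $m'=m+\|W\|_{\E_T}+\|\w_0W\|_{\E_T}$ is small enough, then $\sup_M\|\w_MW\|_{\E_T}\le Cm'$.
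\end{corollary}

\begin{proof}
Let $x_M=\|\w_MW\|_{\E_T}$. The multiplier $\w_{M+1}/\w_M$ and its $z$-derivatives are bounded, and its $t$-derivative is $O(|k|)$. So $x_{M+1}\le C_2x_M$. We also have $\w_Mf_\omega=f_\omega$ and $\|f_\omega\|_{L^p\Hs^0}\le C\|W\|_{\E_T}$. Lemma \ref{lem:weight} thus gives $x_M\le C_1(m'+x_M^2)$ whenever $x_M\le\delta_2$, with $C_1\ge1$. For small $m'$, induction gives $x_M\le2C_1m'$ for all $M$.
\end{proof}

\subsection{Non-controllability before the critical time}
\begin{proof}[Proof of Theorem \ref{th:slab} for $T<T_*$]
Since $cT<b$, we can choose $\eps$ and $\psi\in C_c^\infty(-b,b)$ so that \eqref{eq:beta} holds. Let $\rho_0=2\eps T$. For small $\epsilon>0$, we take
\[
W(0)=E\zeta_0,\qquad\zeta_0=\epsilon\sum_{j\ge1}e^{-3\rho_0j/2}\cos(jx_1).
\]
Then $m_\Theta(W)\le C\epsilon$ for every exponent. Assume that a controlled solution satisfies $\|W\|_{\E_T}\le\delta$ and $\zeta(T)=0$. If $\delta$ is small, $f_\omega$ vanishes on the support of $\psi$.

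We first apply Corollary \ref{cor:boot} to
\begin{equation}\label{eq:forward}
\Theta_M=\min\{(\rho_0+(c-\eps)t)\xi,\,M\}.
\end{equation}
By Fatou's lemma, the weight with exponent $(\rho_0+(c-\eps)t)\xi$ satisfies $\|\w W\|_{\E_T}\le C(\epsilon+\delta)$. This exponent is the first term of the sequence
\[
\Theta_M=\max\big\{(\rho_0+(c-\eps)t)\xi,\ (c+\eps)t\xi+\min(2\rho_0\xi,M)\big\}.
\]
If $\epsilon+\delta$ is small, the corollary applies to this sequence too. Taking $t=0$ and letting $M\to\infty$, we find that $e^{2\rho_0|D|}\zeta_0\in L^2(\T^d)$, which is false.
\end{proof}

\subsection{Controllability after the critical time}
Let $\tau$ now denote the frequency in $t\in\R$, and set
\[
\Lambda=1+(1+\eps)\big(|k|+|\tau/\min(\kappa_+,\kappa_-)|^{1/2}\big).
\]
This function is subadditive. Let $(z_0,z_1)$ be an interval contained in one phase, and let $R(z)\ge0$ be affine on it, with slope $0$ or $-1$. We define spaces $\G^j_R$ on $\R\times\T^d\times(z_0,z_1)$, and $\mathcal T_R$ on $\R\times\T^d$, by the norms
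\[
\|v\|_{\G^j_R}=\sum_{i\le j}\big\|\Lambda^{s+1+j-i}e^{R(z)\Lambda}\partial_z^i\hat v\big\|_{L^2},\qquad
\|g\|_{\mathcal T_R}=\big\|\Lambda^{s+3/2}e^{R(z_0)\Lambda}\hat g\big\|_{L^2},
\]
where the hat is the Fourier transform in $(t,x)$. We have $\Lambda^{-s-1}\in L^2(\R\times\mathbb Z^d)$. With Sobolev's inequality in $z$, this shows that $\G^1_R$ is an algebra. Its traces at $z_0$ belong to $\mathcal T_R$.

A \emph{cutoff} now means a real function of $t$ of Gevrey class $3/2$. Multiplication by a compactly supported cutoff is bounded on these spaces. We say that $v$ is $O(m)$ in $\G^2_R$ on an open interval $I$ if $\|\vartheta v\|_{\G_R^2}\le C_\vartheta m$ for each cutoff $\vartheta$ with compact support in $I$. With $\kappa$ the diffusivity of the phase, let
\[
P(v)=\partial_tv-\kappa(\Delta v+\partial_zQ(v)),\qquad j(v)=\partial_zv+Q(v).
\]
The interface condition reads $\ell\partial_t\zeta=[j(W)]$.

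\begin{lemma}\label{lem:corr}
Let $K=[t',t'']\subset I$. Let $v$ be real and $O(m)$ in $\G^2_R$ on $I$, with $P(v)=0$ on $I\setminus K$. In each of the following cases, for small $m$, there is a real $Z$ with $\|Z\|_{\G^2_R}\le Cm$ and $P(v+Z)=0$ on $I$.
\begin{enumerate}
\item[(a)] The slope of $R$ is $-1$, and a real $g$ supported in $K$ is given, with $\|g\|_{\mathcal T_R}\le Cm$. Then $Z$ is supported in $K$, and at $z=z_0$ we have $Z=0$ and $j(v+Z)=j(v)+g$.
\item[(b)] $R$ is constant and $v=0$ for $t\ge t''$. Then $Z$ is supported in $\{t\ge t'\}$ and vanishes at $z_0$ and $z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: the linear problems.}
Let $\varpi^2=|k|^2+i\tau/\kappa$ and $\sigma(z)=\sinh(\varpi z)/\varpi$. In case (a), the solution of $(\partial_t-\kappa\Delta)Z=f$ with $Z=0$ and $\partial_zZ=g$ at $z_0$ is
\[
\hat Z(z)=\sigma(z-z_0)\hat g-\kappa^{-1}\int_{z_0}^z\sigma(z-z')\hat f(z')\,dz'.
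\]
For $z\ge0$, we have $\Lambda|\sigma(z)|+|\sigma'(z)|\le(1+\Lambda z)e^{\Lambda z/(1+\eps)}$. Young's inequality and the equation give
\[
\|Z\|_{\G^2_R}\le C(\|f\|_{\G^0_R}+\|g\|_{\mathcal T_R}).
\]
Moreover, $\sigma$ is an entire function of $\tau$ of order $1/2$, so multiplying by it does not increase the exponential type. By the Paley--Wiener theorem, $Z$ is supported in $K$ if $f$ and $g$ are.

In case (b), we invert $\varpi^2-\partial_z^2$ with Dirichlet conditions, which gives $\|Z\|_{\G^2_R}\le C\|f\|_{\G^0_R}$. This solution is given by Duhamel's formula, so supports in $\{t\ge t'\}$ are preserved.

\step{Step 2: fixed point.}
Multiplying by cutoffs equal to $1$ near $K$, we see that $P(v)$, extended by zero, has norm $O(m)$ in $\G^0_R$. Let $\vartheta$ be such a cutoff, with compact support in $I$, and let $\tilde Q(Z)=Q(\vartheta v+Z)-Q(\vartheta v)$. We have $\vartheta v=v$ wherever $Z$ is allowed to be nonzero. So the problem is
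\[
(\partial_t-\kappa\Delta)Z=-P(v)+\kappa\partial_z\tilde Q(Z),
\]
with $\partial_zZ=g-\tilde Q(Z)$ at $z_0$ in case (a). The map $\tilde Q\colon\G^2_R\to\G^1_R$ preserves supports in time, and its Lipschitz constant is $O(m)$ on balls of radius $O(m)$. The contraction principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slab} for $T>T_*$]
Let $m=\|W_0\|_{\X_1}$. We choose $\eps$, numbers $b<b_1<b_2<L_+$, and times $T_1<t_1<t_2<T_2<t_3<t_4<T$ such that $(1+\eps)b_2<(c-\eps)T_1$.

\step{Step 1: free evolution.}
Let $W$ be the uncontrolled solution given by Lemma \ref{lem:def}, so that $\|W\|_{\E_T}\le Cm$. Corollary \ref{cor:boot} with $\psi=1$, $\rho_0=0$ and the exponents \eqref{eq:forward} gives
\[
\|e^{(c-\eps)t|D|}W\|_{\E_T}\le Cm.
\]
For real $\alpha\le1$ near $1$, the function $W(\alpha t)$ solves $\partial_tv=\alpha(A_0v+\mathcal N(v))$. By the implicit function theorem, the solution of this equation is holomorphic in $\alpha$ near $1$. Hence $\|t^l\partial_t^lW\|_{L^p\Hs^2}\le C^{l+1}l!\,m$ for all $l$.

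Let $\vartheta$ be a cutoff with compact support in $(T_1,T)$. These two bounds show that $\widehat{\vartheta W}$ is $O(m)$ in $L^2_{\tau,k}H^2_z$ with the weight $e^{(c-\eps)T_1|k|}$, and also with a weight $e^{c_1|\tau|^{2/3}}$, $c_1>0$. By H\"older's inequality, $W$ is $O(m)$ in $\G^2_{b_2}$ on $(T_1,T)$, in both phases.

\step{Step 2: flattening the interface.}
Let $\vartheta_1$ be a cutoff equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_2$. We apply Lemma \ref{lem:corr}(b) to $\vartheta_1W$ on $(-L_-,0)$, with $R=b_2$. This gives a solution $W_1=\vartheta_1W+Z_1$ in the solid phase. It equals $W$ for $t\le t_1$, and its trace on $\Sigma$ is $\vartheta_1\zeta$.

\step{Step 3: bringing the solid phase to equilibrium.}
For $t\ge t_2$, $W_1$ is a small solution of $P(W_1)=0$ with zero Dirichlet conditions. For any $\gamma>0$, the operator $\kappa_-\Delta+\gamma|D|$ is a lower-order perturbation of the Dirichlet Laplacian, so \eqref{eq:dir} holds for it. The product estimate of Lemma \ref{lem:weight} holds for the weight $e^{\gamma(t-t_2)|D|}$. The contraction principle and the uniqueness of small solutions therefore give
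\[
\|e^{\gamma(t-t_2)|D|}W_1\|_{\rm b}\le C_\gamma m\quad\text{on }(t_2,T),
\]
if $m$ is small. Analyticity in time follows as in Step 1. We fix $\gamma$ with $\gamma(T_2-t_2)>(1+\eps)(b_2+L_-)$. Then $W_1$ is $O(m)$ in $\G^2_R$ on $(T_2,T)$, with $R=b_2-z$.

Let $\vartheta_2$ be a cutoff equal to $1$ for $t\le t_3$ and to $0$ for $t\ge t_4$. We apply Lemma \ref{lem:corr}(a) to $\vartheta_2W_1$, with $z_0=-L_-$ and $g=0$. This gives a solution $W_2=\vartheta_2W_1+Z_2$ in the solid phase. It vanishes on the lower wall, equals $W$ for $t\le t_1$, and vanishes for $t\ge t_4$. It is $O(m)$ in $\G^2_{b_2}$ on $(T_1,T)$, and its trace on $\Sigma$ is $\zeta_2=\vartheta_1\zeta+Z_2|_\Sigma$.

\step{Step 4: the liquid phase.}
On $0<z<b_1$, let $v=\vartheta_1W+Z_2|_\Sigma$, whose trace is also $\zeta_2$. Let
\[
g=\ell\partial_t\zeta_2+j(W_2)|_{z=0^-}-j(v)|_{z=0^+}.
\]
Both $P(v)$ and $g$ vanish outside $[t_1,t_4]$. Since $b_2>b_1$, the hypotheses of Lemma \ref{lem:corr}(a) hold with $z_0=0$ and $R=b_1-z$. Let $Z_3$ be the correction that it provides. Choose $b_0\in(b,b_1)$, and a smooth $\chi(z)$ equal to $1$ for $z\le b_0$ and to $0$ near $[b_1,L_+]$. We set
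\[
W^\sharp=W_2\quad\text{for }z<0,\qquad W^\sharp=\vartheta_1W+\chi\,(Z_2|_\Sigma+Z_3)\quad\text{for }z>0 .
\]
Then $W^\sharp(0)=W_0$ and $W^\sharp(T)=0$. We have $\|W^\sharp\|_{\E_T}\le Cm$, because $R$ is bounded below by a positive constant wherever a correction is used.

The function $W^\sharp$ satisfies the interface condition, and it solves the uncontrolled equation for $z<b_0$. It therefore solves \eqref{eq:slab} with some $f_\omega\in L^p\Hs^0$ supported in $\{z\ge b_0\}$. For small $m$, this region is contained in $\{y>b\}$ in the original variables.
\end{proof}

\appendix
\section{The one-phase problem}\label{app}
When the solid stays at the melting temperature, the harmonic moments introduced by Richardson for Hele-Shaw flows \cite{Ri} give an obstruction in any time.

Let the liquid fill $\Omega(t)=\{x\in\T^d,\ 0<y<\eta(t,x)\}$, with $\partial_tu-\Delta u=\mathbf 1_\omega f$. On the free boundary, $u=0$ and the outward normal velocity is $-\partial_{\mathbf n}u$. The temperature on $\{y=0\}$ may be used as a second control.

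\begin{proposition}
Let $(u_*,\eta_*)$ be a classical solution, and let $\omega\subset\{y<b\}$ with $0<b<\min\eta_*(0)$. There are arbitrarily small smooth perturbations of $u_*(0)$ that no classical controlled solution drives to $(u_*(T),\eta_*(T))$, whatever $T$ and the size of the controls.
\end{proposition}

\begin{proof}
For $k\in\mathbb N$, let $H_k=e^{ikx_1}\sinh(ky)$. Green's formula gives
\[
\frac d{dt}\int_{\Omega(t)}(1+u)H_k=\int_{\Omega(t)}\mathbf 1_\omega fH_k+k\int_{\T^d}u(t,x,0)e^{ikx_1}\,dx .
\]
So, if two solutions have the same initial domain and coincide at time $T$, then
\[
\int_{\Omega(0)}(u(0)-u_*(0))H_k=O(e^{bk}).
\]
This fails for $u(0)-u_*(0)=\epsilon\chi(y)\sum_{l\ge1}e^{-\sqrt l}\cos(lx_1)$, where $\chi\in C_c^\infty(b,\min\eta_*(0))$ is nonnegative and not zero.
\end{proof}

Up to a translation, the linear system left open in \cite[Section 2.2]{GM} is $\partial_tv-\Delta v=\mathbf 1_\omega f$ in $\T\times(0,2)$, with $v=0$ on the boundary and $\partial_t\zeta=\partial_yv|_{y=2}$. For this system,
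\[
\frac d{dt}\Big(\int vH_k-\sinh(2k)\int_\T\zeta e^{ikx}\,dx\Big)=\int_\omega fH_k .
\]
If $\omega$ is at a positive distance from $\{y=2\}$, a real state $(0,\zeta_0)$ can thus be driven to zero only if $\zeta_0$ is analytic. The system is not null-controllable in any time.

\end{document}
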